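# Mapping TASEP back in time with one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov and Saenz proved that the backwards Hammersley-type process, run for time $\tau$, turns the time $t$ distribution of TASEP with the step initial configuration into the time $e^{-\tau}t$ distribution. We give a short self-contained proof. A telescoping sum over the positions of one particle shows that the generators $A$ of TASEP and $B$ of the backwards process satisfy $AB-BA=-A$. Hence the $n$-th Taylor coefficient in $t$ of the TASEP distribution is an eigenvector of $B$ with eigenvalue $-n$, and summing the Taylor series gives the theorem. The proof uses no symmetric functions, Yang–Baxter equation, duality, or limit in an auxiliary parameter.

## 1. Introduction

### 1.1. TASEP

In the Totally Asymmetric Simple Exclusion Process (TASEP), particles occupy distinct sites of $\mathbb Z$, and each of them jumps one step to the right at rate $1$ whenever the target site is empty. The model goes back to [MGP68] and [Spi70]. For the *step* initial configuration $x_k=-k$, $k\ge1$, its limit shape was found in [Ros81] and its fluctuations in [Joh00].

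Let $\mathcal C$ be the countable set of configurations $x_1>x_2>\cdots$ with $x_k=-k$ for all large $k$. We write $\mathbf T_t$ for the TASEP semigroup on $\mathcal C$, and $\mu_t$ for the distribution at time $t$ of TASEP started from the step configuration.

### 1.2. The backwards dynamics

The *backwards Hammersley-type process* (BHP) of Petrov and Saenz [PS22a] is a second continuous-time Markov chain on $\mathcal C$. In it, the particle $x_k$ jumps into each hole between $x_{k+1}$ and $x_k$ at rate $k$. Thus every hole attracts the nearest particle on its right, at a rate equal to the total number of particles on its right. Only finitely many states can be reached from a given one, so the chain is well defined. We write $\mathbf L_\tau$ for its semigroup.

### 1.3. Main result

Our aim is an elementary proof of the main theorem of [PS22a].

**Theorem 1** (Petrov–Saenz). *For all $t,\tau\ge0$ we have $\mu_t\,\mathbf L_\tau=\mu_{e^{-\tau}t}$. That is, for every $\mathbf x\in\mathcal C$,*
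$$
\sum_{\mathbf y\in\mathcal C}\mu_t(\mathbf y)\,\mathbf L_\tau(\mathbf y,\mathbf x)=\mu_{e^{-\tau}t}(\mathbf x).
$$

### 1.4. Remark. Earlier proofs

We know of three earlier proofs. Each gives the particles unequal parameters, constructs Markov maps that swap neighboring parameters, composes infinitely many of these maps, and passes to a limit in which the parameters become equal. They differ in how the swaps are justified.

- The original proof [PS22a] realizes TASEP as a marginal of a Schur process on interlacing arrays.
- Petrov [Pet21] uses duality and contour integral formulas for the $q$-Hahn TASEP, and then specializes.
- Petrov and Saenz [PS22b] use the Yang–Baxter equation for the higher spin stochastic six vertex model.

The recent survey [Pet26] also describes the theorem through swaps and a limit.

The work closest to ours is [PS22b]. It extends Theorem 1 to all initial configurations in $\mathcal C$, and deduces from this the Lax equation $t\frac{d}{dt}\mathbf T_t=B\,\mathbf T_t-\mathbf T_tB$, where $B$ is the generator of the BHP.

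### 1.5. Idea of proof of Theorem 1

Let $A$ be the generator of TASEP. We check directly that
$$
AB-BA=-A. \tag{1.1}
$$
This relation says that applying $A$ to a left eigenvector of $B$ lowers the eigenvalue by one. The step configuration is absorbing for the BHP, so its delta measure is an eigenvector with eigenvalue $0$. Therefore the coefficient of $t^n$ in $\mu_t$ is an eigenvector with eigenvalue $-n$. The operator $\mathbf L_\tau$ multiplies it by $e^{-n\tau}$, which is the same as replacing $t$ by $e^{-\tau}t$.

Identity (1.1) is implicit in [PS22b], being the coefficient of $t$ in the Lax equation, and Lemma 3.1 below is an infinitesimal counterpart of the swap relation of that paper. Summing local commutators with the weights $1,2,3,\dots$ is the device behind the boost operator of integrable spin chains [Tet82]. What we add is a direct verification of (1.1) and the deduction of Theorem 1 from it. No result of the cited papers is used.

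### Outline

Section 2 writes down the generators and expands the TASEP distribution in powers of $t$. Section 3 proves (1.1), and Section 4 deduces Theorem 1. Section 5, which is not needed for the main result, treats other initial configurations.

## 2. Generators on partitions

### 2.1. Partitions

Setting $\lambda_k=x_k+k$ identifies $\mathcal C$ with the set $\mathbb Y$ of partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$. The step configuration becomes the empty partition $\varnothing$. Put $|\lambda|=\sum_{k\ge1}\lambda_k$, and let $\mathbb Y_m$ be the finite set of partitions with $|\lambda|\le m$. With the convention $\lambda_0=+\infty$, let
$$
\chi_k(\lambda)=\mathbf 1_{\lambda_k<\lambda_{k-1}},\qquad k\ge1,
$$
be the indicator that the $k$-th particle is not blocked. In that case $\lambda+e_k$ denotes the partition in which $\lambda_k$ is increased by one.

### 2.2. The two generators

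For an arbitrary function $f$ on $\mathbb Y$, define
$$
\begin{aligned}
(\nabla_kf)(\lambda)&=\chi_k(\lambda)\bigl(f(\lambda+e_k)-f(\lambda)\bigr),\\
(S_kf)(\lambda)&=\sum_{j=\lambda_{k+1}}^{\lambda_k-1}f(\lambda_1,\dots,\lambda_{k-1},j,\lambda_{k+1},\dots),\\
(Nf)(\lambda)&=|\lambda|\,f(\lambda).
\end{aligned}
$$
Empty sums and terms with $\chi_k(\lambda)=0$ are zero. The BHP replaces $\lambda_k$ by each $j$ with $\lambda_{k+1}\le j<\lambda_k$ at rate $k$, so its total jump rate is $\sum_k k(\lambda_k-\lambda_{k+1})=|\lambda|$. The generators of TASEP and of the BHP are therefore
$$
A=\sum_{k\ge1}\nabla_k,\qquad\qquad B=\sum_{k\ge1}k\,S_k-N. \tag{2.1}
$$

These operators are matrices indexed by $\mathbb Y$ with finitely many nonzero entries in each row, and only finitely many $k$ contribute to any given row. So all products below involve only finite sums. We regard signed measures $v$ on $\mathbb Y$ as row vectors and put $\|v\|=\sum_\lambda|v(\lambda)|$.

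### 2.3. Taylor expansion

**Lemma 2.1.** *If $v$ is finitely supported and $t\ge0$, then*
$$
v\,\mathbf T_t=\sum_{n\ge0}\frac{t^n}{n!}\,vA^n,\qquad\text{and}\qquad\sum_{n\ge0}\frac{t^n}{n!}\,\|vA^n\|<\infty .
$$

*Proof.* TASEP never returns to $\mathbb Y_m$ after leaving it. Hence the $\mathbb Y_m\times\mathbb Y_m$ block of $\mathbf T_t$ is the exponential of the same block of $tA$, and the block of $A^n$ is the $n$-th power of the block of $A$. As $m$ is arbitrary, the expansion holds entry by entry.

A partition $\lambda$ with $r$ distinct nonzero parts has $r+1$ unblocked particles, and $|\lambda|\ge1+\dots+r\ge r^2/2$. So the absolute values of the entries in row $\lambda$ of $A$ sum to at most $2(1+\sqrt{2|\lambda|})$. If $v$ is supported on $\mathbb Y_m$, then $vA^n$ is supported on $\mathbb Y_{m+n}$, which gives
$$
\|vA^{n+1}\|\le2\bigl(1+\sqrt{2(m+n)}\bigr)\,\|vA^n\|.
$$
The ratio test finishes the proof. $\square$

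## 3. Commutation relation

We write $[X,Y]=XY-YX$ and identify $\chi_k$ with the operator of multiplication by it.

### 3.1. Two neighboring particles

**Lemma 3.1.** *For every $k\ge1$ we have $[A,S_k]=\chi_k-\chi_{k+1}$.*

*Proof.* The operator $\nabla_i$ changes only $\lambda_i$, under a condition on $\lambda_{i-1},\lambda_i$. The operator $S_k$ changes only $\lambda_k$, over a range determined by $\lambda_k,\lambda_{k+1}$. They therefore commute unless $i\in\{k,k+1\}$, and so
$$
[A,S_k]=[\nabla_k,S_k]+[\nabla_{k+1},S_k].
$$
Fix $\lambda$, put $b=\lambda_k$ and $c=\lambda_{k+1}$, and display only these two arguments of $f$. At the point $\lambda$ we have
$$
\begin{aligned}
\nabla_kS_kf&=\chi_k\,f(b,c),\\
S_k\nabla_kf&=\sum_{j=c}^{b-1}\bigl(f(j+1,c)-f(j,c)\bigr)=f(b,c)-f(c,c),\\
\nabla_{k+1}S_kf&=\chi_{k+1}\Bigl(\,\sum_{j=c+1}^{b-1}f(j,c+1)-\sum_{j=c}^{b-1}f(j,c)\Bigr),\\
S_k\nabla_{k+1}f&=\sum_{j=c+1}^{b-1}\bigl(f(j,c+1)-f(j,c)\bigr).
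\end{aligned}
$$
In the first line, increasing $b$ adds one term to the sum $S_kf$. In the second, particle $k$ is never blocked, because $j<b\le\lambda_{k-1}$. In the fourth, the term $j=c$ is absent, because particle $k+1$ is then blocked.

If $b=c$, then $\chi_{k+1}=0$ and the last three lines vanish, leaving $\chi_kf(b,c)$. If $b>c$, then $\chi_{k+1}=1$ and
$$
[\nabla_k,S_k]f=(\chi_k-1)f(b,c)+f(c,c),\qquad[\nabla_{k+1},S_k]f=-f(c,c).
$$
In both cases the total is $(\chi_k-\chi_{k+1})f(b,c)$. $\square$

### 3.2. Summing over particles

**Proposition 3.2.** *We have $[A,B]=-A$.*

*Proof.* By Lemma 3.1,
$$
\Bigl[A,\sum_{k\ge1}kS_k\Bigr]=\sum_{k\ge1}k(\chi_k-\chi_{k+1})=\sum_{k\ge1}\chi_k .
$$
Since each TASEP jump increases $|\lambda|$ by one,
$$
\bigl([A,N]f\bigr)(\lambda)=\sum_{k\ge1}\chi_k(\lambda)\,f(\lambda+e_k).
$$
Subtracting, we get from (2.1) that
$$
\bigl([A,B]f\bigr)(\lambda)=\sum_{k\ge1}\chi_k(\lambda)\bigl(f(\lambda)-f(\lambda+e_k)\bigr)=-(Af)(\lambda).\qquad\square
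$$

## 4. Eigenvectors and proof of the main result

Put $v_n=\delta_\varnothing A^n$. We claim that
$$
v_nB=-n\,v_n,\qquad n\ge0. \tag{4.1}
$$
For $n=0$ this holds because $\varnothing$ is absorbing for the BHP. If it holds for $n$, then by Proposition 3.2,
$$
v_{n+1}B=v_nAB=v_n(BA-A)=-(n+1)\,v_{n+1}.
$$

The vector $v_n$ is supported on the finite set $\mathbb Y_n$, which the BHP never leaves. On this set $\mathbf L_\tau$ is the matrix exponential of $\tau B$, so (4.1) gives $v_n\mathbf L_\tau=e^{-n\tau}v_n$. By Lemma 2.1,
$$
\mu_t\,\mathbf L_\tau=\sum_{n\ge0}\frac{t^n}{n!}\,v_n\mathbf L_\tau=\sum_{n\ge0}\frac{(e^{-\tau}t)^n}{n!}\,v_n=\mu_{e^{-\tau}t}.
$$
Applying $\mathbf L_\tau$ term by term is justified because $\sum_n\frac{t^n}{n!}\|v_n\|<\infty$ and $\mathbf L_\tau$ is stochastic. Theorem 1 is proved. $\square$

## 5. Extension to other initial configurations

The same argument recovers the TASEP case of the intertwining relation [PS22b, Theorem 5.6].

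**Proposition 5.1.** *For all $t,\tau\ge0$ we have $\mathbf T_t\,\mathbf L_\tau=\mathbf L_\tau\,\mathbf T_{e^{-\tau}t}$.*

*Proof.* Proposition 3.2 reads $AB=(B-1)A$, so $A^nB^m=(B-n)^mA^n$ for all $m,n\ge0$. Fix $\lambda$, apply both sides to $\delta_\lambda$, multiply by $\tau^m/m!$, and sum over $m$. All vectors involved are supported on the finite set $\mathbb Y_{|\lambda|+n}$, and we obtain
$$
\delta_\lambda A^n\,\mathbf L_\tau=e^{-n\tau}\,\delta_\lambda\mathbf L_\tau A^n .
$$
Now multiply by $t^n/n!$ and sum over $n$, using Lemma 2.1 for the finitely supported vectors $\delta_\lambda$ and $\delta_\lambda\mathbf L_\tau$. $\square$

## References

[Joh00] K. Johansson. Shape fluctuations and random matrices. *Commun. Math. Phys.* 209 (2000), 437–476.

[MGP68] C. MacDonald, J. Gibbs, and A. Pipkin. Kinetics of biopolymerization on nucleic acid templates. *Biopolymers* 6 (1968), 1–25.

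[Pet21] L. Petrov. Parameter permutation symmetry in particle systems and random polymers. *SIGMA* 17 (2021), 021. arXiv:1912.06067.

[Pet26] L. Petrov. From Yang–Baxter to Robinson–Schensted–Knuth. arXiv:2609.18502 (2026).

[PS22a] L. Petrov and A. Saenz. Mapping TASEP back in time. *Probab. Theory Relat. Fields* 182 (2022), 481–530. arXiv:1907.09155.

[PS22b] L. Petrov and A. Saenz. Rewriting history in integrable stochastic particle systems. arXiv:2212.01643 (2022).

[Ros81] H. Rost. Nonequilibrium behaviour of a many particle process: density profile and local equilibria. *Z. Wahrsch. Verw. Gebiete* 58 (1981), 41–53.

[Spi70] F. Spitzer. Interaction of Markov processes. *Adv. Math.* 5 (1970), 246–290.

[Tet82] M. G. Tetel'man. Lorentz group for two-dimensional integrable lattice systems. *Sov. Phys. JETP* 55 (1982), 306.
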